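\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand\inner[2]{\left\langle #1, #2 \right\rangle}
\newcommand{\tco}{\mathcal{T}}
\newcommand{\bo}{\mathcal{L}(L^2)}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HS}{\mathcal{HS}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Rdd}{\mathbb{R}^{2d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\sL}{\star_\Lambda}

\begin{document}
\title[The Tauberian theorem on lattices]{A short proof of the Tauberian theorem of quantum harmonic analysis on lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Skrettingland's Tauberian theorem decides when a sequence in $\ell^1$, $\ell^2$ or $\ell^\infty$ over a lattice is determined by its convolution with a fixed operator. We prove the whole theorem from two identities: a formula for the Hilbert--Schmidt norm of this convolution, and an associative law. The argument needs no Fourier transform of operators, Poisson summation, distributions on the torus, frame theory or interpolation. The summability estimate and the case of Wiener's lemma that it uses are proved along the way.
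\end{abstract}
\maketitle

\section{Introduction}
A common way to filter a signal $\psi\in L^2(\Rd)$ is to compute its time-frequency coefficients along a lattice $\Lambda\subset\Rdd$, weight them by a mask $c$, and resynthesize. With the time-frequency shifts $\pi(x,\omega)\psi(t)=e^{2\pi i\omega\cdot t}\psi(t-x)$ and two windows $\xi,\eta$, this gives the \textit{Gabor multiplier}
\[
\psi\mapsto\sum_{\lambda\in\Lambda}c(\lambda)\inner{\psi}{\pi(\lambda)\eta}\pi(\lambda)\xi .
\]
One would like to know when the operator determines the mask. Feichtinger \cite{Fei02} gave a criterion for the stable recovery of bounded masks. Skrettingland \cite{Skr} placed the question in a lattice version of Werner's quantum harmonic analysis \cite{Wer,KLSW}, where Gabor multipliers are the rank-one case of the convolutions
\[
c\sL S=\sum_{\lambda\in\Lambda}c(\lambda)\alpha_\lambda(S),\qquad \alpha_\lambda(S)=\pi(\lambda)S\pi(\lambda)^*.
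\]

Suppose that the Weyl symbol of $S$ lies in Feichtinger's algebra, and let $\Phi$ be the Fourier series of $\lambda\mapsto\inner{S}{\alpha_\lambda(S)}_{\HS}$. The Tauberian theorem \cite[Thm.~7.3]{Skr} says that $c\mapsto c\sL S$ is injective on $\ell^\infty$, $\ell^2$ or $\ell^1$ exactly when the zero set of $\Phi$ is empty, null or without interior, respectively. Each case is also equivalent to a density statement, and the first is equivalent to a Riesz sequence property and yields a recovery formula. The full statement is Theorem \ref{thm:main} below.

The proof in \cite{Skr} passes through the Fourier--Wigner transform of $S$. Poisson summation identifies $\Phi$ with a periodization, and the transform of $c\sL S$ is computed for bounded $c$ as the product of a periodic distribution and a function. The proof also draws on a convolution theorem from \cite{LS}, an interpolated Young inequality, the Riesz sequence criterion of \cite{BL}, the theory of biorthogonal systems and Wiener's lemma. Later Tauberian theorems for operators, such as those in \cite{FLW,Wen}, concern translations by a whole phase space or other ergodic actions, and we know of no second proof of the lattice theorem.

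Our proof rests on the two identities
\[
\|c\sL S\|_{\HS}^2=\int|\hat c|^2\,\Phi,\qquad T\sL(c\sL S)=c\ast(T\sL S)
\]
of Section \ref{sec:conv}. The first settles injectivity on $\ell^1$ and $\ell^2$, as well as the Riesz property. The second, evaluated at the origin, gives all three density statements at once. The first identity says nothing about a general bounded mask, and it is to exclude zeros of $\Phi$ in this case that \cite{Skr} applies the calculus of distributions to a point mass. We argue instead that injectivity on $\ell^\infty$ provides a $T$ for which $T\sL S$ is within $1/2$ of the unit of $\ell^1(\Lambda)$. The second identity then gives a lower Riesz bound in one line.

The ingredients have a long history, and our contribution is the route through them. The first identity is the usual Gram matrix computation for shift-invariant spaces. Barbieri, Hern\'andez and Paternostro \cite{BHP} used the Gramian in this way to shorten the proofs of the Riesz criteria of \cite{BL,HSWW}. Associativity and the duality between injectivity and density come from \cite{Wer,KLSW,Skr}, and the recovery operator is the one in \cite{Fei02,Skr}. For translates of functions, the equivalence of stability with independence over bounded sequences is due to Jia and Micchelli \cite{JM}. Our proof of Wiener's lemma combines approximation by a trigonometric polynomial, as in Newman \cite{New}, with a count of supports, as in Hulanicki \cite{Hul}.

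No result of \cite{Skr} is assumed. Apart from basic Fourier and functional analysis, we use only the textbook facts stated in Section \ref{sec:facts}.

\section{Conventions}
We fix a lattice $\Lambda=A\Z^{2d}$ with $A\in GL(2d,\R)$, and write $\ell^p=\ell^p(\Lambda)$. Convolution of sequences is denoted by $\ast$, and its unit by $\delta$. Let $\sigma((x,\omega),(x',\omega'))=\omega\cdot x'-x\cdot\omega'$ and $\Lambda^\circ=\{z\in\Rdd:\sigma(\Lambda,z)\subset\Z\}$. The symplectic Fourier series
\[
\hat c(z)=\F_\sigma^\Lambda(c)(z)=\sum_{\lambda\in\Lambda}c(\lambda)e^{2\pi i\sigma(\lambda,z)}
\]
is a function on the torus $\Rdd/\Lambda^\circ$, which we equip with its Haar probability measure. Up to a linear change of variables it is an ordinary Fourier series. In particular $c\mapsto\hat c$ is unitary from $\ell^2$ onto $L^2(\Rdd/\Lambda^\circ)$, it turns convolutions into products, and smooth functions have summable coefficients.

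Inner products and duality brackets are linear in the first argument and antilinear in the second. Constants implied by $\lesssim$ may depend on $\Lambda$.

\section{Spaces of operators and functions}
\subsection{Standard facts}\label{sec:facts}
Let $\varphi(t)=2^{d/4}e^{-\pi|t|^2}$ and $\varphi_z=\pi(z)\varphi$. Then $|\inner{\varphi_z}{\varphi_w}|=e^{-\pi|z-w|^2/2}$, and Moyal's identity \cite[Thm.~3.2.1]{Gro} reads
\begin{equation}\label{eq:moyal}
\inner{\psi}{\xi}=\int_{\Rdd}\inner{\psi}{\varphi_z}\inner{\varphi_z}{\xi}\,dz\qquad\text{for }\psi,\xi\in L^2(\Rd).
\end{equation}
In particular the $\varphi_z$ span a dense subspace of $L^2(\Rd)$.

Feichtinger's algebra $S_0(\Rdd)$ is the Banach space of those $f\in L^2(\Rdd)$ for which $\int_{\R^{4d}}|\inner{f}{\pi(\zeta)G}|\,d\zeta$ is finite, where $G$ is the standard Gaussian on $\Rdd$. It contains the Schwartz functions, and any non-zero Schwartz function in place of $G$ gives an equivalent norm \cite[Prop.~11.3.2]{Gro}.

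We write $\tco\subset\HS\subset\bo$ for the trace class, Hilbert--Schmidt and bounded operators on $L^2(\Rd)$, and $\psi\otimes\xi$ for the operator $\inner{\cdot}{\xi}\psi$. The \textit{Weyl symbol} $a_S$ of $S\in\HS$ is defined by $\inner{S\eta}{\xi}=\inner{a_S}{W(\xi,\eta)}$, where
\[
W(\xi,\eta)(x,\omega)=\int_{\Rd}\xi(x+t/2)\overline{\eta(x-t/2)}e^{-2\pi i\omega\cdot t}\,dt.
\]
The map $S\mapsto a_S$ is unitary from $\HS$ onto $L^2(\Rdd)$ \cite{Pool}, and $\xi\otimes\eta$ has symbol $W(\xi,\eta)$. With $J(x,\omega)=(\omega,-x)$, the covariance of $W$ \cite[Prop.~4.3.2]{Gro} gives, up to a constant of modulus one,
\begin{equation}\label{eq:cov}
W(\varphi_z,\varphi_w)=\pi\left(\tfrac{z+w}{2},J(z-w)\right)W(\varphi,\varphi),
\end{equation}
and $W(\varphi,\varphi)$ is a Gaussian.

Let $\B$ be the space of operators with $a_S\in S_0(\Rdd)$, normed by $\|S\|_\B=\|a_S\|_{S_0}$, and let $\B'$ be its dual. Put $\check S=PSP$, where $P\psi(t)=\psi(-t)$. The operations $\alpha_z(S)$, $\check S$ and $S^*$ translate, reflect and conjugate the symbol, so they are isometries of $\B$.

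\subsection{A summability estimate}
The next lemma serves to make the convolutions well defined. It is known, see \cite[Prop.~4.1]{Skr}. We prove it by a Gaussian expansion of the kind used in \cite{FK,Gro}.

\begin{lem}\label{lem:sum}
Every $S\in\B$ is of trace class, with $\|S\|_\tco\lesssim\|S\|_\B$, and
\[
\sum_{\lambda\in\Lambda}|\tr(T\alpha_\lambda(S))|\lesssim\|T\|_\tco\|S\|_\B\qquad\text{for }T\in\tco.
\]
\end{lem}
\begin{proof}
Put $k(z,w)=\inner{S\varphi_w}{\varphi_z}=\inner{a_S}{W(\varphi_z,\varphi_w)}$. By \eqref{eq:cov} and a linear change of variables, $\|k\|_{L^1}\lesssim\|S\|_\B$. Two applications of \eqref{eq:moyal} give
\[
S=\iint k(z,w)\,\varphi_z\otimes\varphi_w\,dz\,dw.
\]
The integral converges absolutely in $\tco$, so $\|S\|_\tco\le\|k\|_{L^1}$.

For any $z$, the entries of the Gram matrix of $\{\pi(\lambda)\varphi_z\}_{\lambda\in\Lambda}$ have modulus $e^{-\pi|\lambda-\mu|^2/2}$. By Schur's test its norm is at most $K=\sum_\lambda e^{-\pi|\lambda|^2/2}$, whence $\sum_\lambda|\inner{\psi}{\pi(\lambda)\varphi_z}|^2\le K\|\psi\|^2$. For unit vectors $\psi,\xi$, the Cauchy--Schwarz inequality now gives
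\begin{align*}
\sum_\lambda|\inner{\alpha_\lambda(S)\psi}{\xi}|
&\le\iint|k(z,w)|\sum_\lambda|\inner{\psi}{\pi(\lambda)\varphi_w}\inner{\pi(\lambda)\varphi_z}{\xi}|\,dz\,dw\\
&\le K\|k\|_{L^1}.
\end{align*}
This is the estimate for $T=\psi\otimes\xi$. The singular value decomposition extends it to all $T\in\tco$.
\end{proof}

Accordingly, a bounded operator $T$ acts on $\B$ by $\inner{T}{U}_{\B',\B}=\tr(TU^*)$.

\section{Convolutions of sequences and operators}\label{sec:conv}
\subsection{Definitions}
Let $S\in\B$ and $c\in\ell^\infty$. By Lemma \ref{lem:sum}, the series
\begin{equation}\label{eq:series}
c\sL S=\sum_{\mu\in\Lambda}c(\mu)\alpha_\mu(S)
\end{equation}
converges in the weak* topology of $\bo=\tco'$. If $c\in\ell^1$, it converges absolutely in $\B$. Two operators are convolved by the rule
\[
T\sL U(\lambda)=\tr(T\alpha_\lambda(\check U))=\inner{T}{\alpha_\lambda(\check U^*)}\qquad\text{for }\lambda\in\Lambda.
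\]
The trace is used when both operators are Hilbert--Schmidt, or when one is bounded and the other of trace class. The bracket is used when $T\in\B'$ and $U\in\B$. These definitions agree with those of \cite{Skr}. Since $P\pi(z)P=\pi(-z)$, the trace expression is symmetric in $T$ and $U$, and in all cases
\begin{equation}\label{eq:shift}
\bigl(T\sL\alpha_\mu(U)\bigr)(\lambda)=(T\sL U)(\lambda-\mu).
\end{equation}

\subsection{The Hilbert--Schmidt norm of $c\sL S$}
For $S\in\B$ we set
\[
g=S\sL\check S^*,\qquad\Phi=\hat g.
\]
Thus $g(\lambda)=\inner{S}{\alpha_\lambda(S)}_\HS$. Lemma \ref{lem:sum} shows that $g\in\ell^1$, so $\Phi$ is continuous.

\begin{prop}\label{prop:gram}
Let $S\in\B$. Then $\Phi\ge0$. For $c\in\ell^2$ the series \eqref{eq:series} converges in $\HS$, and
\begin{equation}\label{eq:gram}
\|c\sL S\|_\HS^2=\int_{\Rdd/\Lambda^\circ}|\hat c|^2\,\Phi.
\end{equation}
\end{prop}
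\begin{proof}
For finitely supported $c$, expanding the square and using Parseval's identity gives
\[
\|c\sL S\|_\HS^2=\sum_{\lambda,\mu}c(\mu)\overline{c(\lambda)}g(\lambda-\mu)=\inner{c\ast g}{c}_{\ell^2}=\int|\hat c|^2\,\Phi.
\]
As $\Phi$ is bounded, the convergence and the formula follow for all $c\in\ell^2$. Since $\hat c$ ranges over all of $L^2$, the continuous function $\Phi$ is non-negative.
\end{proof}

In particular $c\mapsto c\sL\check S^*$ is bounded from $\ell^2$ to $\HS$. Its adjoint is $U\mapsto U\sL S$, so for each $S\in\B$ there is a constant $C_S$ with
\begin{equation}\label{eq:bessel}
\|U\sL S\|_{\ell^2}\le C_S\|U\|_\HS\qquad\text{for }U\in\HS.
\end{equation}

\subsection{Associativity and duality}
To treat the three cases together, put
\[
X_\infty=\B,\qquad X_2=\HS,\qquad X_1=\B',
\]
and let $q$ be the exponent conjugate to $p\in\{\infty,2,1\}$. Then $X_p\sL S\subset\ell^q$ for $S\in\B$. This follows from Lemma \ref{lem:sum} for $p=\infty$, from \eqref{eq:bessel} for $p=2$, and from the definition for $p=1$.

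\begin{prop}\label{prop:dual}
Let $S\in\B$ and $p\in\{\infty,2,1\}$. Then
\begin{equation}\label{eq:assoc}
T\sL(c\sL S)=c\ast(T\sL S)\qquad\text{for }c\in\ell^p,\ T\in X_p.
\end{equation}
Moreover, $c\mapsto c\sL S$ is injective on $\ell^p$ if and only if $X_p\sL S$ is dense in $\ell^q$, where $\ell^\infty$ carries its weak* topology when $q=\infty$.
\end{prop}
\begin{proof}
For $p=\infty,2,1$ respectively, the series \eqref{eq:series} converges weak* in $\bo$, in $\HS$ and in $\B$. The linear functional $U\mapsto(T\sL U)(\lambda)$ is continuous in the same topology. Applying it term by term and using \eqref{eq:shift} gives \eqref{eq:assoc}.

Write $U=c\sL S$ and evaluate \eqref{eq:assoc} at the origin:
\[
(T\sL U)(0)=\sum_{\lambda\in\Lambda}c(\lambda)\,(T\sL S)(-\lambda).
\]
The left side vanishes for all $T\in X_p$ only if $U=0$. Indeed, for $p\le2$ the choice $T=\check U^*$ gives $\|U\|_\HS^2$, and for $p=\infty$ the choice $\check T=\varphi_z\otimes\varphi_w\in\B$ gives $\inner{U\varphi_z}{\varphi_w}$. Hence $c\sL S=0$ if and only if the functional $a\mapsto\sum_\lambda c(\lambda)a(-\lambda)$ annihilates $X_p\sL S$. Every continuous linear functional on $\ell^q$ has this form for a unique $c\in\ell^p$, so the Hahn--Banach theorem finishes the proof.
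\end{proof}

\section{Wiener's lemma}
We need Wiener's lemma only for positive functions, where a Neumann series suffices.

\begin{lem}\label{lem:wiener}
If $g\in\ell^1$ and $\hat g>0$ everywhere, then $b\ast g=\delta$ for some $b\in\ell^1$.
\end{lem}
\begin{proof}
After scaling we may assume $\hat g\le1$. Then $h=\delta-g$ satisfies $r:=\max|\hat h|<1$. Choose $\epsilon>0$ with $r+2\epsilon<1$, and write $h=u+v$ with $u$ finitely supported and $\|v\|_{\ell^1}\le\epsilon$. Then $|\hat u|\le r+\epsilon$. There is a constant $C$ such that, for $n\ge1$ and $0\le j\le n$, the convolution power $u^{\ast j}$ is supported on at most $C^2n^{2d}$ points. The Cauchy--Schwarz inequality and Parseval's identity give
\[
\|u^{\ast j}\|_{\ell^1}\le Cn^d\|u^{\ast j}\|_{\ell^2}\le Cn^d(r+\epsilon)^j.
\]
By the binomial theorem,
\[
\|h^{\ast n}\|_{\ell^1}\le\sum_{j=0}^n\binom nj\|u^{\ast j}\|_{\ell^1}\,\epsilon^{n-j}\le Cn^d(r+2\epsilon)^n.
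\]
Hence $b=\sum_{n\ge0}h^{\ast n}$ converges in $\ell^1$, and $b\ast(\delta-h)=\delta$.
\end{proof}

\section{The Tauberian theorem}
Recall that $\{\alpha_\lambda(S)\}_{\lambda\in\Lambda}$ is a \textit{Riesz sequence} in $\HS$ if there are constants $m,M>0$ such that
\begin{equation}\label{eq:riesz}
m\|c\|_{\ell^2}^2\le\|c\sL S\|_\HS^2\le M\|c\|_{\ell^2}^2
\end{equation}
for all finitely supported $c$. By Proposition \ref{prop:gram} the upper bound always holds, and it makes no difference to require \eqref{eq:riesz} for all $c\in\ell^2$.

\begin{thm}[Skrettingland]\label{thm:main}
Let $S\in\B$, and let $Z\subset\Rdd/\Lambda^\circ$ be the zero set of $\Phi=\F_\sigma^\Lambda(S\sL\check S^*)$. Within each of the three groups below, the conditions are equivalent.
\begin{enumerate}
\item
\begin{enumerate}[(i)]
\item $Z$ is empty.
\item The map $c\mapsto c\sL S$ is injective on $\ell^\infty$.
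\item The subspace $\B\sL S$ of $\ell^1$ is dense.
\item The translates $\alpha_\lambda(S)$, $\lambda\in\Lambda$, form a Riesz sequence in $\HS$.
\end{enumerate}
\item
\begin{enumerate}[(i)]
\item $Z$ has measure zero.
\item The map $c\mapsto c\sL S$ is injective on $\ell^2$.
\item The subspace $\HS\sL S$ of $\ell^2$ is dense.
\end{enumerate}
\item
\begin{enumerate}[(i)]
\item $Z$ has empty interior.
\item The map $c\mapsto c\sL S$ is injective on $\ell^1$.
\item The subspace $\B'\sL S$ of $\ell^\infty$ is weak*-dense.
\end{enumerate}
\end{enumerate}
Under the conditions in $(1)$ there is an $R\in\B$ such that, for all $c\in\ell^\infty$,
\begin{equation}\label{eq:recover}
c=(c\sL S)\sL R\qquad\text{and}\qquad\|c\|_{\ell^\infty}\le\|R\|_\tco\|c\sL S\|_{\bo}.
\end{equation}
Thus $c$ depends continuously on $c\sL S$ in the operator norm.
\end{thm}

\begin{proof}
In each group, $(ii)\iff(iii)$ is Proposition \ref{prop:dual}.

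(1) By \eqref{eq:gram}, the inequalities \eqref{eq:riesz} hold on $\ell^2$ exactly when $m\le\Phi\le M$. Since $\Phi$ is continuous and non-negative on a compact space, $(i)\iff(iv)$.

Assume $(i)$. Lemma \ref{lem:wiener} gives $b\in\ell^1$ with $b\ast g=\delta$. Put $R=b\sL\check S^*\in\B$. Two applications of \eqref{eq:assoc} yield
\[
S\sL R=b\ast g=\delta,\qquad(c\sL S)\sL R=c\ast(S\sL R)=c\quad\text{for }c\in\ell^\infty.
\]
This proves $(ii)$ and the formula in \eqref{eq:recover}. The estimate in \eqref{eq:recover} follows from $|\tr(U\alpha_\lambda(\check R))|\le\|U\|_{\bo}\|R\|_\tco$.

Assume $(iii)$, and choose $T\in\B$ with $\|T\sL S-\delta\|_{\ell^1}\le\frac12$. For $c\in\ell^2$, the identity \eqref{eq:assoc} and the bound \eqref{eq:bessel}, with $T$ in place of $S$, give
\[
\tfrac12\|c\|_{\ell^2}\le\|c\ast(T\sL S)\|_{\ell^2}=\|(c\sL S)\sL T\|_{\ell^2}\le C_T\|c\sL S\|_\HS.
\]
This is $(iv)$, and the cycle is closed.

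(2) By \eqref{eq:gram}, a sequence $c\in\ell^2$ satisfies $c\sL S=0$ if and only if $\hat c=0$ almost everywhere outside $Z$. A non-zero $L^2$-function with this property exists precisely when $Z$ has positive measure. Hence $(i)\iff(ii)$.

(3) For $c\in\ell^1$ the integrand in \eqref{eq:gram} is continuous, so $c\sL S=0$ if and only if $\hat c=0$ everywhere outside $Z$. If $Z$ has empty interior, continuity then forces $c=0$. Otherwise some non-zero smooth function is supported in $Z$, and its Fourier coefficients form a non-zero $c\in\ell^1$ with $c\sL S=0$. Hence $(i)\iff(ii)$.
\end{proof}

\begin{rem}
Some form of Lemma \ref{lem:wiener} is unavoidable, because the theorem implies Wiener's lemma. Take $E\in\B$ whose symbol is a smooth bump of $L^2$-norm one with disjointly supported $\Lambda$-translates, so that the $\alpha_\lambda(E)$ are orthonormal. For $a\in\ell^1$, the operator $S=a\sL E$ has $\Phi=|\hat a|^2$. If $\hat a$ has no zeros, then \eqref{eq:recover} with $c=\delta$ gives $\delta=a\ast(R\sL E)$, and so $a$ is invertible in $\ell^1$.
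\end{rem}

\end{document}
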